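\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rev}{\overleftarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathsf{M}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Alive}{\mathsf{Alive}}

\title{Hairpin Completion Reachability in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hairpin completion extends a string by the reverse complement of one of its own prefixes or suffixes.
The minimum number of completions that turn a string $y$ into a string $x$ of length $n$ can be computed in $O(n^2)$ time, and Boneh, Fried, Golan and Kraus proved that this is essentially optimal under the Strong Exponential Time Hypothesis.
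Quadratic time was also the best known bound for deciding whether $y$ can be turned into $x$ at all.
We solve this reachability problem deterministically in $O(n\log^3 n)$ time, for every alphabet and every stem length.
The algorithm rests on a structure theorem: a sequence of completions exists if and only if some single substring of $x$ satisfies three conditions, none of which mentions the sequence.
The same theorem shows that iterated hairpin completion is definable in first-order logic with addition.
This lowers the complexity of the iterated hairpin completion of a word from $\mathsf{NL}$ to uniform $\mathsf{AC}^0$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A DNA strand can fold back so that one of its ends binds to a complementary segment, and the bound end can then be extended along the rest of the strand.
Cheptea, Mart\'in-Vide and Mitrana~\cite{CMM06} modeled this reaction by a string operation called hairpin completion.
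Write $\rev{S}$ for the reverse complement of $S$.
A right completion turns $\gamma\alpha\beta\rev{\alpha}$ into $\gamma\alpha\beta\rev{\alpha}\rev{\gamma}$, and a left completion is its mirror image.
The length $k$ of the stem $\alpha$ is a parameter.

Given strings $x$ and $y$ with $|x|=n$, one can ask whether repeated completions turn $y$ into $x$ (\emph{reachability}), and how many are needed (\emph{distance}).
Manea, Mart\'in-Vide and Mitrana~\cite{MMM09} computed the distance in $O(n^3)$ time.
They also recognized the iterated completion of a regular language in $O(n^2)$ time, a bound that Kopecki~\cite{Kop11} later noted had not been improved.
The time for the distance was reduced to $O(n^2\log n)$ by Manea~\cite{Man10} and to $O(n^2)$ by Boneh, Fried, Micl\u{a}u\c{s} and Popa~\cite{BFMP23}.
Finally, Boneh, Fried, Golan and Kraus~\cite{BFGK24} ruled out $O(n^{2-\delta})$ time for every $\delta>0$, assuming the Strong Exponential Time Hypothesis (SETH).
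All of their hard instances have finite distance, so the more basic question remained.

\begin{problem}\label{prob}
Can hairpin completion reachability be decided in truly subquadratic time?
\end{problem}

To our knowledge no such algorithm was known.
There can be $\Theta(n^2)$ intermediate strings, and $y$ may occur at $\Theta(n)$ places in $x$.
We show that near-linear time suffices.

\begin{theorem}\label{thm:main}
Given strings $x,y$ and a stem length $k\ge0$, one can decide deterministically in $O(n\log^3 n)$ time, where $n=|x|$, whether some sequence of hairpin completions turns $y$ into $x$.
\end{theorem}

The theorem holds over any ordered alphabet and covers both definitions of the operation used in~\cite{BFGK24}.
Under SETH, reachability and distance are therefore separated by a factor of $n^{1-o(1)}$.

Our proof also removes the iteration from the definition of the problem.
For a language $L$, let $\mathcal H_k^*(L)$ be the set of strings reachable from members of $L$.
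It was known that nondeterministic space classes are closed under $\mathcal H_k^*$, and in particular that $\mathcal H_k^*(\{y\})\in\mathsf{NL}$~\cite{CMM06,Kop11,KKS12}.

\begin{theorem}\label{thm:fo}
Fix a finite alphabet and $k\ge 0$.
There is a first-order formula with order and addition that holds for a string $x$ and positions $i,j$ exactly when $x$ is reachable from its substring $x[i..j)$.
Consequently, $\mathcal H_k^*(L)$ is in uniform $\mathsf{AC}^0$ for every finite $L$, and $\mathsf{DSPACE}(f)$ is closed under $\mathcal H_k^*$ for every nondecreasing $f(n)\ge\log n$.
\end{theorem}

Both theorems follow from the Certificate Lemma of Section~\ref{sec:cert}, which describes reachability through the unbordered prefixes of one substring of $x$.
We borrow two ingredients.
The first is that a prefix shared by a string and its reverse complement allows free extension on both sides.
This appears in Kopecki's work on bounded completions~\cite{Kop11} and in the work of Kari, Kopecki and Seki on non-crossing words~\cite{KKS11,KKS12}.
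The second is the factorization of strings into unbordered prefixes, due to Duval~\cite{Duv82} and used algorithmically by Kociumaka, Kundu, Mohamed and Pissis~\cite{KKMP18}.
Our running time does not extend to infinite regular sets of starting strings, and we do not approximate the distance.

\section{Preliminaries}\label{sec:prelim}

Positions start at $0$, and $S[i..j)$ denotes $S[i]\cdots S[j-1]$.
The empty string is $\eps$.
An occurrence of $U$ at position $i$ is said to \emph{end at} $i+|U|$.
The length of the longest common prefix of two strings is denoted by $\lcp$.
The alphabet carries an involution $\sigma\mapsto\overline\sigma$, which may have fixed points.
The string $\rev S$ is obtained by reversing $S$ and applying the involution to each symbol.
We use the word RAM.

\paragraph{Hairpin Operations.}
\begin{definition}[Hairpin Completion]\label{def:hairpin}
Let $|\alpha|=k$ and $\gamma\ne\eps$.
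A left completion turns $S=\alpha\beta\rev\alpha\rev\gamma$ into $\gamma S$.
A right completion turns $S=\gamma\alpha\beta\rev\alpha$ into $S\rev\gamma$.
\end{definition}

The original and the modified definition in~\cite{BFGK24} are the cases $k=1$ and $k=0$, respectively.
It is easier to work with an operation in which $k$ only restricts lengths.

\begin{definition}[Copy Step]\label{def:copy}
Let $P\ne\eps$ and $|P|+k\le|S|$.
A left step turns $S$ into $PS$ if $P$ is a prefix of $\rev S$.
A right step turns $S$ into $S\rev P$ if $P$ is a prefix of $S$.
\end{definition}

Appendix~\ref{app} reduces completions to copy steps by a change of alphabet.
Until Section~\ref{sec:correct} we use only copy steps, and we assume $|y|>k$, since otherwise no step applies.

\paragraph{Windows.}
Let $A=x$ and $B=\rev x$.
The \emph{window} $(i,j)$ is the substring of $x$ obtained by deleting $i$ symbols on the left and $j$ symbols on the right.
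It starts at position $i$ of $A$, and its reverse complement starts at position $j$ of $B$.
A left step leads from $(i,j)$ to $(i-\ell,j)$ exactly when
\begin{equation}\label{eq:step}
A[i-\ell..i)=B[j..j+\ell)\qquad\text{and}\qquad i+j+\ell+k\le n .
\end{equation}
Right steps are described by exchanging $A$ with $B$ and $i$ with $j$.
Every definition below is symmetric under this exchange.
A \emph{source} is a window $(s,t)$ that spells $y$, so that $s+t+k<n$.
We must decide whether $(0,0)$ is reachable from some source.

\paragraph{Products of Prefixes.}
Let $\M(U)$ be the set of all concatenations of prefixes of $U$, including $\eps$.
A \emph{border} of a string is a nonempty proper prefix that is also a suffix.
A nonempty string with no border is \emph{unbordered}.
The following properties are standard (see~\cite{Duv82,KKMP18}).

\begin{fact}\label{fact:M}
Let $u_1,\dots,u_r$ be the unbordered prefixes of $U$ in order of length, let $u_0=\eps$, and let $1\le g\le r$.
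\begin{enumerate}
\item[(a)] $\M(U)$ is closed under concatenation and under taking prefixes, so $V\in\M(U)$ implies $\M(V)\subseteq\M(U)$. A string is in $\M(U)$ if and only if each of its nonempty prefixes ends with a nonempty prefix of $U$.
\item[(b)] Every proper prefix of $u_g$ is in $\M(u_{g-1})$, and $\M(U)=\M(u_r)$. A string of $\M(u_g)$ in which $u_g$ does not occur is in $\M(u_{g-1})$.
\item[(c)] Let $q$ be unbordered with $U$ as a proper prefix. If an occurrence of $q$ in a string $Z$ ends at $e$, then $Z[i..e)\notin\M(U)$ for all $i<e$.
\item[(d)] Two occurrences of unbordered prefixes of $U$ in the same string are disjoint or nested. In particular, distinct occurrences of an unbordered string are disjoint.
\item[(e)] If $Zu_gZ'\in\M(u_g)$, then $Z'\in\M(u_g)$.
\end{enumerate}
\end{fact}
\begin{proof}
The closure properties in (a) are immediate.
They give one direction of the criterion, and repeatedly trimming suffixes gives the other.
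Item (b) follows by induction on length, since a bordered prefix is a product of two shorter prefixes.
In (c), the last nonempty factor of $Z[i..e)$ would be a border of $q$.
In (d), any other kind of overlap would be a border of the occurrence that starts first.
For (e), factor the string into prefixes of $u_g$ and take the factor containing the last symbol of the displayed $u_g$.
Its part up to that symbol is a nonempty prefix and suffix of $u_g$, so it equals $u_g$.
Hence the factor ends there.
\end{proof}

\paragraph{Data Structures.}
Let $X=A\#B\$$, where $\#$ and $\$$ are new symbols.
We regard positions of $A$ and $B$ also as positions of $X$, and we represent substrings by position and length.
In $O(n\log n)$ time we build the suffix tree of $X$~\cite{Far97}, a structure for constant-time $\lcp$ queries on suffixes, and a range tree over the suffix array.
Given a substring and a range of positions, we can then find the first occurrence starting in that range in $O(\log^2n)$ time.

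We decompose the suffix tree into heavy paths by number of leaves~\cite{ST83}.
Let $\Lambda_\pi$ be the set of starting positions of the suffixes below the top node of a heavy path $\pi$.
A root-to-leaf path meets $O(\log n)$ heavy paths, so
\begin{equation}\label{eq:heavy}
\sum_\pi|\Lambda_\pi|=O(n\log n).
\end{equation}
Finally, we store subsets of $[0,n]$ in binary trees with path copying~\cite{DSST89}.
Removing an interval creates a new version in $O(\log n)$ time.
Testing whether a version meets an interval takes the same time.

\section{The Certificate}\label{sec:cert}

Fix a source $(s,t)$.

\begin{definition}[Covering and Clean Occurrences]\label{def:clean}
Consider an occurrence of a string $U$ in $B$ at a position $b\le t$.
It is \emph{covering} if $t<b+|U|$.
It is \emph{blocked} if some unbordered prefix $q$ of $U$ has an occurrence in $A$ that ends at some $e\le s$ with
\[
e+(b+|q|)+k>n .
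\]
Otherwise it is \emph{clean}.
For occurrences in $A$ at positions $a\le s$, exchange $A$ with $B$ and $s$ with $t$.
\end{definition}

\begin{observation}\label{obs:clean}
A prefix of a clean occurrence is clean.
An occurrence that is not covering is clean.
If an occurrence is clean, so is every earlier occurrence of the same string on the same side.
\end{observation}

The second statement holds because $s+t+k<n$.
The other two are read off the definition.

\begin{definition}[Certificate]\label{def:cert}
Let $i\le s$ and $j\le t$.
A string $U$ is a \emph{certificate} for the window $(i,j)$ if the following hold.
\begin{enumerate}
\item[(C1)] $A[i..s)$ and $B[j..t)$ belong to $\M(U)$.
\item[(C2)] $U$ has a clean occurrence in $A$ at a position in $[i,s]$, and a clean occurrence in $B$ at a position in $[j,t]$.
\item[(C3)] Every unbordered prefix of $U$ has a clean covering occurrence in $A$ or in $B$.
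\end{enumerate}
\end{definition}

By Fact~\ref{fact:M}(b) and Observation~\ref{obs:clean}, the longest unbordered prefix of a nonempty certificate is again a certificate.
Our structural result is the following.

\begin{lemma}[Certificate Lemma]\label{lem:cert}
A window is reachable from $(s,t)$ if and only if it has a certificate.
\end{lemma}

\subsection{Intuition for the Certificate Lemma}

Once a window and its reverse complement both start with $U$, arbitrary products of prefixes of $U$ can be added at both ends.
We think of $U$ as what the window has learned to copy.
Learning a bordered prefix gains nothing, because it is a product of shorter ones.
A new unbordered prefix cannot be assembled from the pieces copied so far, so its first use must read across an end of the source.
This is (C3).

For example, suppose that $A$ reads $02\cdots$ at $s$ and $B$ reads $01\cdots$ at $t$.
Two left steps can prepend $0$ and then $01$.
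The window now starts with $U=01002$, which a right step can copy.
The unbordered prefixes of $U$ are $0$, $01$ and $01002$.
The first two have covering occurrences in $B$, and the third has one in $A$.

A covering occurrence may run past the opposite end of the source, into symbols that have not been written yet.
Cleanliness prevents a string from being copied from an occurrence that overlaps its own copy.

The conditions in (C3) accumulate as $U$ grows.
We can therefore walk down the suffix tree, maintain the sources that still satisfy (C3), and charge each update to a suffix that leaves a heavy path.
Section~\ref{sec:paths} proves Lemma~\ref{lem:cert}.
Section~\ref{sec:cost} develops the walk, and Section~\ref{sec:correct} derives the two theorems.

\section{Certificates and Paths}\label{sec:paths}

We begin with the free extension property of~\cite{Kop11,KKS12}, stated for windows.

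\begin{lemma}[Free Extension]\label{lem:free}
Suppose that $W$ occurs at position $a$ of $A$ and at position $b$ of $B$, and that $a+b+|W|+k\le n$.
If $A[i..a)$ and $B[j..b)$ belong to $\M(W)$, then $(i,j)$ is reachable from $(a,b)$.
\end{lemma}
\begin{proof}
We use induction on $|W|$.
The case $W=\eps$ is trivial.
Factor both strings into prefixes of $W$.
Windows only grow, so the inequality in~\eqref{eq:step} holds for every factor.

Keeping $b$ fixed, add the factors of $A[i..a)$ from right to left, up to and including the leftmost factor equal to $W$.
Add none if there is no such factor.
In either case $W$ occurs at the current position of $A$.
Keep that position fixed and treat $B[j..b)$ in the same way.
Now $W$ occurs at both current positions, and all remaining factors are proper prefixes of $W$.
Apply the induction hypothesis to $W$ without its last symbol.
\end{proof}

\subsection{From a Path to a Certificate}

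\begin{lemma}\label{lem:nec}
Every window reachable from $(s,t)$ has a certificate.
\end{lemma}
\begin{proof}
The empty string is a certificate for $(s,t)$.
Let $U$ be a certificate for $(i,j)$.
By symmetry it suffices to consider a left step to $(i-\ell,j)$, which copies
\[
P=A[i-\ell..i)=B[j..j+\ell).
\]
If $P\in\M(U)$, then $U$ is also a certificate for the new window.
So assume $P\notin\M(U)$.

Let $b\in[j,t]$ be the position in $B$ given by (C2).
The string $B[j..b)\,U$ and all of its prefixes belong to $\M(U)$, so $P$ is longer than it.
Hence
\[
P=B[j..b)\,U',
\]
where $U'=B[b..j+\ell)$ has $U$ as a proper prefix.
We show that $U'$ is a certificate for $(i-\ell,j)$.

Condition (C1) follows from $\M(U)\subseteq\M(U')$ and the factorization of $P$.
In $A$, the string $U'$ occurs as a suffix of $A[i-\ell..i)$.
This occurrence is not covering, so it is clean.

Next consider the occurrence at position $b$ of $B$.
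No unbordered prefix of $U$ blocks it, by the choice of $b$.
Let $q$ be an unbordered prefix of $U'$ that is longer than $U$, and suppose that an occurrence of $q$ in $A$ ends at $e\le s$.
Since $A[i..s)\in\M(U)$, Fact~\ref{fact:M}(a) and (c) give $e\le i$.
By~\eqref{eq:step},
\[
e+(b+|q|)+k\le i+(j+\ell)+k\le n .
\]
Thus the occurrence of $U'$ at $b$ is clean, which proves (C2).

Finally, the same two facts applied to $B[j..t)\in\M(U)$ give $b+|q|>t$ for every such $q$.
So $q$ has a clean covering occurrence at $b$.
The other unbordered prefixes of $U'$ are prefixes of $U$, and (C3) follows.
\end{proof}

\subsection{From a Certificate to a Path}

The converse is more delicate.
The covering occurrences in (C3) may start at positions that we cannot reach until more has been copied.
We get around this by first copying a suitable \emph{suffix} of the certificate.

\begin{lemma}\label{lem:suf}
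Every window that has a certificate is reachable from $(s,t)$.
\end{lemma}
\begin{proof}
We may assume that the certificate is empty or unbordered.
Let $u_1,\dots,u_r$ be its unbordered prefixes and let $u_0=\eps$, so that the certificate is $u_r$.
We use induction on $r$, for all windows $(i,j)$ at once.

If $r=0$, then $(i,j)=(s,t)$ by (C1).
Let $r\ge1$.
If $u_r$ occurs in neither $A[i..s)$ nor $B[j..t)$, then $u_{r-1}$ is a certificate by Fact~\ref{fact:M}(b) and Observation~\ref{obs:clean}, and we are done.
Otherwise we may assume, after exchanging sides if necessary, that
\begin{equation}\label{eq:wlog}
u_r\text{ occurs in }A[i..s)\text{ and has a clean covering occurrence in $B$ at a position }b_r\ge j .
\end{equation}
To see this, suppose that the occurrence given by (C3) is in $B$.
By Fact~\ref{fact:M}(d) it is the last occurrence starting at or before $t$, so (C2) shows that it starts at or after $j$.
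If $u_r$ occurs in $A[i..s)$, then~\eqref{eq:wlog} holds.
If it does not, then $u_r$ occurs in $B[j..t)$, and the clean occurrence in $A$ given by (C2) is covering.
This is~\eqref{eq:wlog} with the sides exchanged.

\paragraph{Step 1: reaching a smaller window.}
Let the last occurrence of $u_r$ in $A[i..s)$ end at position $e$ of $A$.
By Fact~\ref{fact:M}(e) and (b), $A[e..s)\in\M(u_{r-1})$.
Let $h<r$ be maximal such that $u_h$ has a clean occurrence in $A$ at a position in $[e,s]$.
The value $h=0$ qualifies.
All occurrences inside $A[e..s)$ are clean, so no $u_g$ with $h<g<r$ occurs there.
Repeated use of Fact~\ref{fact:M}(b) gives
\[
A[e..s)\in\M(u_h).
\]

Let $h<g<r$.
A covering occurrence of $u_g$ in $A$ cannot start before $e$, since it would then overlap the occurrence of $u_r$ ending at $e$ without being nested with it.
By the maximality of $h$, no covering occurrence of $u_g$ in $A$ is clean.
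So (C3) gives a clean covering occurrence of $u_g$ in $B$, at some position $b_g$.

The occurrences at $b_{h+1},\dots,b_r$ all contain position $t$.
By Fact~\ref{fact:M}(d), each is contained in the next.
Put $c=b_{h+1}$.
The string $B[c..t)$ is a proper prefix of $u_{h+1}$, so it belongs to $\M(u_h)$.
Moreover, $u_h$ has a clean occurrence at $c$.
Hence $u_h$ is a certificate for $(e,c)$, and $(e,c)$ is reachable by induction.

\paragraph{Step 2: copying a suffix.}
Let $W=B[c..b_r+|u_r|)$.
This is a suffix of $u_r$, so $A[e-|W|..e)=W$.
The occurrence at $b_r$ is clean, and an occurrence of $u_r$ in $A$ ends at $e\le s$.
Therefore
\[
e+c+|W|+k=e+(b_r+|u_r|)+k\le n .
\]
By~\eqref{eq:step}, a left step leads from $(e,c)$ to $(e-|W|,c)$.

\paragraph{Step 3: extending freely.}
We claim that $u_g\in\M(W)$ for $h<g\le r$.
The string $u_{h+1}$ is a prefix of $W$.
For $g>h+1$, write
\[
u_g=B[b_g..c)\cdot B[c..b_g+|u_g|).
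\]
The first factor is a proper prefix of $u_g$.
It therefore lies in $\M(u_{g-1})$, which is contained in $\M(W)$ by induction on $g$.
The second factor is a prefix of $W$, by the nesting.
This proves the claim, and so $\M(u_r)\subseteq\M(W)$.

We have $i\le e-|u_r|\le e-|W|$ and $j\le b_r\le c$.
The strings $A[i..e-|W|)$ and $B[j..c)$ are prefixes of the two strings in (C1), so they belong to $\M(W)$.
Lemma~\ref{lem:free}, applied to the window $(e-|W|,c)$, shows that $(i,j)$ is reachable.
\end{proof}

Lemmas~\ref{lem:nec} and~\ref{lem:suf} together prove Lemma~\ref{lem:cert}.

\section{Cost of Finding a Certificate}\label{sec:cost}

We now treat all sources together.
The three subsections provide the tools for (C1), (C2) and (C3), in that order.

\subsection{Holes}

A position $z$ of $X$ is a \emph{$U$-hole} if no nonempty suffix of $X[0..z+1)$ is a prefix of $U$.
Every position is an $\eps$-hole.
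Holes are closely related to the hooks of~\cite{KKMP18}.
Here we need them for arbitrary substrings $U$ and arbitrary positions.

\begin{lemma}[Hole Queries]\label{lem:holes}
After $O(n\log^3n)$ preprocessing time, given a substring $U$ of $X$ and a position $z$, we can find in $O(\log^2n)$ time the first $U$-hole at or after $z$ and the last $U$-hole at or before $z$, if they exist.
\end{lemma}
\begin{proof}
For a heavy path $\pi$, let $S_\pi$ be the suffix at its leaf.
Let $u_\pi$ be the label of the parent of its top node, with $u_\pi=\eps$ for the path containing the root.
Assign a nonempty substring $U$ to the path $\pi$ that contains the highest node whose label starts with $U$.
Then $U$ is a prefix of $S_\pi$ that is longer than $u_\pi$.
We find $\pi$ in $O(\log n)$ time by climbing from the leaf of an occurrence of $U$.

For $o\in\Lambda_\pi$, let $J_o=[o,\,o+\lcp(X[o..],S_\pi))$.
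Let $\kappa(z)$ be the largest $o\in\Lambda_\pi$ with $z\in J_o$, or $-\infty$ if there is none.
Then
\begin{equation}\label{eq:hole}
z\text{ is a $U$-hole}\iff z\text{ is a $u_\pi$-hole and }z-\kappa(z)\ge|U| .
\end{equation}
Indeed, if $X[o..z+1)$ is a nonempty prefix of $U$, then either it is a prefix of $u_\pi$, or else $o\in\Lambda_\pi$, $z\in J_o$ and $z-o<|U|$.
Conversely, each of these alternatives makes it a prefix of $U$.

The endpoints of the intervals $J_o$ cut the positions of $X$ into $O(|\Lambda_\pi|)$ segments.
On each segment $I$ the function $\kappa$ has a constant value $\kappa_I$, and a sweep computes these values.
Keep the segments that contain a $u_\pi$-hole.
For each of them store its last $u_\pi$-hole $e_I$ and the key $e_I-\kappa_I$, and build a tree of range maxima over the keys.
By~\eqref{eq:hole}, $I$ contains a $U$-hole exactly when its key is at least $|U|$, and then $e_I$ is its last $U$-hole.

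To find the first $U$-hole at or after $z$, find the first segment $I$ with $e_I\ge z$ and key at least $|U|$.
Return the first $u_\pi$-hole at or after $\max\{z,\min I,\kappa_I+|U|\}$.

To find the last $U$-hole at or before $z$, first find the last $u_\pi$-hole $z'\le z$.
Return $z'$ if $z'-\kappa(z')\ge|U|$.
Otherwise, return $e_I$ for the last segment $I$ that precedes the segment of $z'$ and has key at least $|U|$.
In both procedures, an unsuccessful search means that the requested hole does not exist.

Each query takes $O(\log n)$ time plus one recursive query for $u_\pi$.
The string $u_\pi$ is empty or is assigned to a heavy path nearer the root, so a query takes $O(\log^2n)$ time in all.
We preprocess the paths from the top down, with one query per segment to obtain $e_I$.
The preprocessing bound follows from~\eqref{eq:heavy}.
\end{proof}

\begin{corollary}\label{cor:next}
Given a position $o$ and a length $d$, we can find in $O(\log^2n)$ time the shortest unbordered prefix of $X[o..]$ that is longer than $d$, or report that there is none.
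\end{corollary}
\begin{proof}
Let $U=X[o..o+d)$, where we may assume $o+d\le|X|$, and let $q$ be the required prefix.
The proper prefixes of $q$ belong to $\M(U)$ by Fact~\ref{fact:M}(b), so none of the first $|q|-1$ positions from $o$ is a $U$-hole.
The next position is a $U$-hole, since $q$ has no border.
If $q$ does not exist, then $X[o..]\in\M(U)$ and there is no $U$-hole at or after $o$.
So one hole query suffices.
\end{proof}

\subsection{Thresholds}

For a substring $B[b..b+\ell)$, define its \emph{threshold} $\theta_B(b,\ell)$ as follows.
It is the least $e$ such that some unbordered prefix $q$ of this substring has an occurrence in $A$ ending at $e$, with
\begin{equation}\label{eq:theta}
n-k-b-|q|<e\le n-k-b .
\end{equation}
It is $\infty$ if there is no such $e$.
Define $\theta_A$ symmetrically.

A source with $t\ge b$ satisfies $s\le n-k-b$.
Hence, for such a source, the occurrence $B[b..b+\ell)$ is clean exactly when $s<\theta_B(b,\ell)$.
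Likewise, for $a\le s$, the occurrence $A[a..a+\ell)$ is clean exactly when $t<\theta_A(a,\ell)$.
We say that the threshold of a position \emph{changes at} $\ell$ if its values for $\ell-1$ and $\ell$ differ.
This can happen only when the substring of length $\ell$ at that position is unbordered.

\begin{lemma}[Few Threshold Changes]\label{lem:theta}
The threshold of each position changes $O(\log n)$ times.
All changes, with their values, can be computed in $O(n\log^3n)$ time.
\end{lemma}
\begin{proof}
Fix a position $b$ of $B$ and a power of two $\lambda\le n$, and put $c=n-k-b$.
Consider the unbordered prefixes $q$ of $B[b..n)$ with $\lambda\le|q|<2\lambda$.
If there are any, let $q_0$ be the shortest.

Suppose that such a $q$ occurs at position $a$ of $A$ and that $e=a+|q|$ satisfies~\eqref{eq:theta}.
Then $c-4\lambda<a\le c-\lambda$, and $q_0$ also occurs at $a$.
Occurrences of $q_0$ are disjoint, so there are at most three candidates for $a$.

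For a fixed candidate, $q$ occurs at $a$ and satisfies~\eqref{eq:theta} exactly when
\[
\frac{c-a}{2}<|q|\le\min\{c-a,\ \lcp(A[a..],B[b..])\}.
\]
Only the shortest such $q$ can affect the threshold, since it gives the smallest $e$ and is counted from the smallest $\ell$.

Corollary~\ref{cor:next} and the occurrence queries thus give, in $O(\log^2 n)$ time, at most three relevant pairs $(|q|,e)$ for this $b$ and $\lambda$.
The value $\theta_B(b,\ell)$ is the least $e$ among the $O(\log n)$ pairs for $b$ that have $|q|\le\ell$.
Positions of $A$ are symmetric.
\end{proof}

We use these changes to refine the suffix tree.
Whenever the threshold of a position $o$ changes at $\ell$, make string depth $\ell-1$ on the path of $X[o..]$ an explicit node.
Record the change on the edge of that path just below this node.
A new node joins the heavy path of the lower end of the edge it subdivides.
Locating a new node takes $O(\log n)$ time using the heavy paths.

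Let $\mathcal T$ consist of the nodes that have a suffix starting in $A$ and a suffix starting in $B$ below them.
This is a tree with $O(n\log n)$ nodes.
We write $U_v$ for the label of $v$.
Each label occurs at least twice in $X$, so it contains neither $\#$ nor $\$$.
The refinement gives the following.

\begin{observation}\label{obs:edge}
Let $v'$ be the parent of $v$ in $\mathcal T$.
All prefixes of $U_v$ that are longer than $U_{v'}$ occur at the same positions.
At each of these positions they all have the same threshold.
\end{observation}

\subsection{Surviving Sources}

Identify a window $(s,t)$ of length $|y|$ with the number $s$, so that $t=n-|y|-s$.
Definition~\ref{def:clean} and the threshold criterion apply to every such window.
For an unbordered string $q$, let $\Cov(q)$ be the set of those $s$ for which $q$ has a clean covering occurrence.
An occurrence at position $a$ of $A$ contributes the values $s$ with
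\[
a\le s<a+|q|\qquad\text{and}\qquad t<\theta_A(a,|q|),
\]
and an occurrence at position $b$ of $B$ contributes those with
\[
b\le t<b+|q|\qquad\text{and}\qquad s<\theta_B(b,|q|).
\]
Each contribution is an interval of at most $|q|$ values.
For $v\in\mathcal T$, let $\Alive(v)$ be the set of sources for which $U_v$ satisfies (C3).

\begin{lemma}[Surviving Sources]\label{lem:alive}
All sets $\Alive(v)$ can be computed in $O(n\log^3n)$ time, as versions of one persistent set.
\end{lemma}
\begin{proof}
We proceed from the root down.
The set at the root consists of all occurrences of $y$ in $x$, which are found in linear time.

Consider an edge from $v'$ to $v$.
Use Corollary~\ref{cor:next} to find the shortest unbordered prefix $q$ of $U_v$ that is longer than $U_{v'}$.
If there is none, then $\Alive(v)=\Alive(v')$.
Otherwise call the edge \emph{active}.
By Observation~\ref{obs:edge}, every longer unbordered prefix $q'$ of $U_v$ satisfies $\Cov(q')\supseteq\Cov(q)$.
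Hence
\[
\Alive(v)=\Alive(v')\cap\Cov(q).
\]
Assign the edge to the heavy path $\pi$ of $v$.
There are two cases.

\paragraph{Case 1: this is the first active edge of $\pi$.}
List the at most $|\Lambda_\pi|$ occurrences of $q$, sort their intervals, and remove the gaps between them, together with everything before the first and after the last.
By~\eqref{eq:heavy}, this case accounts for $O(n\log n)$ removals in total.

\paragraph{Case 2: $\pi$ has an earlier active edge.}
Let the nearest such edge have lower end $w$, and let $p$ be the prefix that was chosen for it.
Then $\Alive(v')=\Alive(w)\subseteq\Cov(p)$.
Call an occurrence of $p$ \emph{affected} if it does not extend to an occurrence of $q$, or if its threshold changes at $|q|$.

Consider an unaffected occurrence.
Its threshold is constant on the lengths from $|p|$ to $|U_w|$, by Observation~\ref{obs:edge}.
It is also constant from $|U_w|$ to $|q|-1$, because no unbordered prefix has length strictly between $|U_w|$ and $|q|$.
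So the interval that it contributes to $\Cov(q)$ contains the interval that it contributes to $\Cov(p)$.

It therefore suffices to remove $J\setminus\Cov(q)$ for the interval $J$ of each affected occurrence of $p$.
We have $|J|\le|p|<|q|$, and occurrences of $q$ are disjoint.
So at most two occurrences of $q$ in $A$ and two in $B$ can contribute to $J$.
We find them in $O(\log^2n)$ time and remove $O(1)$ intervals.

It remains to list and count the affected occurrences.
Those that do not extend to $q$ are the leaves below $w$ that are not below $v$, and they form two ranges of the suffix array.
A leaf is listed in this way at most once for each heavy path above it.
The other affected occurrences are the changes recorded on the current edge.
By~\eqref{eq:heavy} and Lemma~\ref{lem:theta}, there are $O(n\log n)$ affected occurrences in total.

Each of these, and each of the $O(n\log n)$ edges, costs $O(\log^2n)$ time.
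\end{proof}

\section{Correctness}\label{sec:correct}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $x=y$, answer yes.
Otherwise, answer no if $|y|\le2k$ or $|y|\ge|x|$.
In the remaining case, Lemma~\ref{lem:grams} lets us pass to copy steps with $|y|>k$.
By Lemma~\ref{lem:cert}, we must decide whether $(0,0)$ has a certificate for some source.

\paragraph{It suffices to test node labels.}
Let $U$ be a certificate.
It is nonempty because $x\ne y$, so we may assume that it is unbordered.
By (C2) it occurs in both $A$ and $B$.
Thus there is an edge of $\mathcal T$ from some $v'$ to some $v$ such that $U$ is a prefix of $U_v$ that is longer than $U_{v'}$.

We claim that $U_v$ is a certificate for the same source.
Condition (C1) holds because $\M(U)\subseteq\M(U_v)$.
By Observation~\ref{obs:edge}, every clean occurrence of $U$ extends to a clean occurrence of $U_v$, which gives (C2).
In the same way, the clean covering occurrence of $U$ extends to one of every longer prefix of $U_v$.
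This gives (C3).

\paragraph{Testing one node.}
Let $v\in\mathcal T$ be a node other than the root.
Let $a$ and $b$ be the first occurrences of $U_v$ in $A$ and $B$.
Let $h_A$ and $h_B$ be the first $U_v$-holes in $A$ and $B$, taken to be $n$ if absent.

Since $U_v$ does not contain $\#$, Fact~\ref{fact:M}(a) shows that (C1) is equivalent to
\[
s\le h_A\qquad\text{and}\qquad t\le h_B .
\]
By the last statement of Observation~\ref{obs:clean}, (C2) is equivalent to
\[
a\le s,\qquad b\le t,\qquad t<\theta_A(a,|U_v|),\qquad s<\theta_B(b,|U_v|).
\]
As $t=n-|y|-s$, these six inequalities define an interval of values of $s$.
So $U_v$ is a certificate for some source exactly when this interval meets $\Alive(v)$.

One test takes $O(\log^2n)$ time, and there are $O(n\log n)$ nodes.
Together with Lemmas~\ref{lem:holes}, \ref{lem:theta} and~\ref{lem:alive}, this gives a total of $O(n\log^3n)$.
\end{proof}

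\begin{proof}[Proof of Theorem~\ref{thm:fo}]
If the given substring has length at most $2k$, the formula says that it is all of $x$.
Otherwise, apply Lemma~\ref{lem:grams} and take the given substring as the source.
By Lemma~\ref{lem:cert}, it suffices to express that $(0,0)$ has a certificate.

A certificate is a substring of $A$, so it is specified by a position and a length.
Equality of two substrings of $A$ or $B$ needs one universal quantifier and addition.
After the change of alphabet in Lemma~\ref{lem:grams}, it is still an equality of substrings of $x$ or $\rev x$, each $k$ symbols longer.
Being unbordered is therefore first-order, and so is membership in $\M(U)$, by Fact~\ref{fact:M}(a).
The rest of Definitions~\ref{def:clean} and~\ref{def:cert} consists of quantifiers over positions and lengths, together with linear inequalities.
This gives the formula.

First-order properties with order and addition lie in $\mathsf{DLOGTIME}$-uniform $\mathsf{AC}^0$~\cite{BIS90}, and hence in deterministic logarithmic space.
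A string $x$ belongs to $\mathcal H_k^*(L)$ exactly when some substring of $x$ belongs to $L$ and satisfies the formula.
For finite $L$ this condition is again first-order.
For $L\in\mathsf{DSPACE}(f)$, we test the substrings one at a time in $O(f(n))$ space.
\end{proof}

\appendix
\section{Reduction to Copy Steps}\label{app}

For $|S|>k$, let $G(S)$ be the string of length $|S|-k$ whose symbol at position $i$ is $S[i..i+k+1)$.
On these new symbols, use the reverse complement as the involution.
Then $G(\rev S)=\rev{G(S)}$.

\begin{lemma}\label{lem:grams}
Let $|x|\ge|y|>2k$.
Hairpin completions turn $y$ into $x$ if and only if copy steps turn $G(y)$ into $G(x)$.
Moreover, $|G(y)|>k$, and the new instance can be constructed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Both operations only extend a string.
So all intermediate strings are substrings of $x$ or of $G(x)$, respectively.
The map $G$ is a bijection between the substrings of $x$ longer than $k$ and the nonempty substrings of $G(x)$.
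By symmetry, it suffices to compare single operations on the left.

Let $S=x[i..j)$ and $S'=x[i-\ell..j)$.
By Definition~\ref{def:hairpin}, a left completion turns $S$ into $S'$ exactly when $\ell+2k\le|S|$ and $S'[0..\ell+k)$ is a prefix of $\rev S$.
The first condition says that $\ell+k\le|G(S)|$.
The second says that the first $\ell$ symbols of $G(S')$ form a prefix of $\rev{G(S)}$.
Together they are the conditions of Definition~\ref{def:copy} for a left step from $G(S)$ to $G(S')$.

Clearly $|G(y)|=|y|-k>k$.
To give integer names to the symbols of $G(x)$ and $G(\rev x)$, group the suffixes of $x\#\rev x\$$ by their first $k+1$ symbols, using its suffix tree.
The algorithm needs only the length of $G(y)$ and its occurrences in $G(x)$.
These start at the same positions as the occurrences of $y$ in $x$.
\end{proof}

\end{document}
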